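\documentclass[10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\nep}{n_\eps}
\newcommand{\cep}{c_\eps}
\newcommand{\uep}{\bu_\eps}
\newcommand{\hep}{h_\eps}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}

\title{Eventual smoothness under arbitrary superlinear degradation: chemotaxis-Navier-Stokes systems in three and Keller-Segel systems in all higher dimensions}
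\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We investigate the system
\[
\left\{\begin{array}{l}
n_t+\bu\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)+f(n),\\
c_t+\bu\cdot\nabla c=\Delta c-c+n,\\
\bu_t+\kappa(\bu\cdot\nabla)\bu=\Delta\bu+\nabla P+n\nabla\phi,\qquad\nabla\cdot\bu=0,
\end{array}\right.
\]
in a bounded domain of dimension $d\ge3$, where $f(0)=0$ and $f(s)\le rs-\mu s^\gamma$. For every $\gamma>1$ and $\mu>0$ we show that, if $r$ is small, large-data generalized solutions become bounded and classical after finite time, and for logistic $f$ they stabilize. This holds in every dimension without fluid, and in three dimensions with a Stokes or Navier-Stokes fluid. For the Navier-Stokes case with $\gamma<\frac43$ we also assume that the product of mass and gravity is small. Earlier results required $\gamma>\frac53$ for $d=3$ and $\gamma=2$ for $d=4$. They all lie in the range $\gamma\ge\frac d2$, where the degradation controls a scaling-critical norm. We remove this barrier by a De Giorgi-type lemma: if $n$ exceeds a level $K$ only on a set of small measure, then half a time unit later $n\le2K$ everywhere.
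\end{abstract}

\section{Introduction}
The subject of this paper is the regularity of solutions to
\begin{equation}\label{q1}
\left\{\begin{array}{ll}
n_t+\bu\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)+f(n),&x\in\Omega,\ t>0,\\
c_t+\bu\cdot\nabla c=\Delta c-c+n,&x\in\Omega,\ t>0,\\
\bu_t+\kappa(\bu\cdot\nabla)\bu=\Delta\bu+\nabla P+n\nabla\phi,\quad\nabla\cdot\bu=0,&x\in\Omega,\ t>0,\\
\partial_\nu n=\partial_\nu c=0,\quad\bu=0,&x\in\partial\Omega,\ t>0,\\
(n,c,\bu)(x,0)=(n_0,c_0,\bu_0)(x),&x\in\Omega,
\end{array}\right.
\end{equation}
in a smoothly bounded domain $\Omega\subset\R^d$, $d\ge3$. When the degradation in $f$ is only slightly superlinear, global solutions are known to exist merely in a very weak sense. In the plane, Ding and Lankeit \cite{DL} proved that such solutions eventually become smooth if the growth rate is small. We show that the same happens in higher dimensions, where all the available a priori estimates are supercritical.

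\medskip\noindent
\textbf{The system.} A population of density $n$ secretes a signal of concentration $c$ and moves up its gradient. Both are carried by an incompressible fluid with velocity $\bu$ and pressure $P$. The cells act on the fluid through a potential $\phi\in W^{2,\infty}(\Omega)$, and $\kappa\in\{0,1\}$ distinguishes Stokes from Navier-Stokes flow. Birth and death are described by $f\in C^1([0,\infty))$ with
\begin{equation}\label{f}
f(0)=0,\qquad f(s)\le rs-\mu s^\gamma\quad\text{for all }s\ge0,
\end{equation}
where $r\in\R$, $\mu>0$ and $\gamma>1$. If $\phi\equiv0$ and $\bu\equiv0$, then \eqref{q1} is the logistic Keller-Segel system
\begin{equation}\label{q2}
n_t=\Delta n-\nabla\cdot(n\nabla c)+f(n),\qquad c_t=\Delta c-c+n.
\end{equation}
For $d\ge3$ and $f\equiv0$, solutions of \eqref{q2} with arbitrarily small mass can blow up \cite{W13}. In parabolic-elliptic variants, blow-up is known to persist under subquadratic degradation \cite{W18,Fu}. Accordingly, the global theory deals with weak solutions. These exist for $\gamma=2$ \cite{L15}, and Winkler \cite{W23} constructed generalized solutions for every superlinear degradation. The three-dimensional system \eqref{q1} is globally solvable for all $\gamma>1$ if $\kappa=0$ \cite{WWX}. For $\kappa=1$ this was shown for $\gamma=2$ in \cite{W19}, and for exponents down to $\frac43$ in \cite{TX}.

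Whether these solutions are eventually smooth for small $r$ has been studied in a series of papers. For \eqref{q2} with $d=3$ the answer is positive if $\gamma=2$ \cite{L15}, $\gamma>\frac95$ \cite{VW} or $\gamma>\frac53$ \cite{Dai}. For the three-dimensional Navier-Stokes coupling it is positive if $\gamma=2$ \cite{W22}, and for subquadratic exponents above $\frac53$ \cite{TX}. Most recently, Tang, Zheng and Ke \cite{TZK} settled $\gamma=2$ in convex four-dimensional domains, and they expect their method to reach $\gamma\ge\frac32$ for $d=3$. We know of no result for $d\ge5$, even for the standard logistic source.

All of these results lie in the range $\gamma\ge\frac d2$. There the degradation controls a norm at least as strong as the scaling-critical one of $L^{d/2}(\Omega)$, so small-data techniques apply. We will see that this restriction is not needed.

We consider data
\begin{equation}\label{initial}
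0\le n_0\in L^1(\Omega),\quad n_0\not\equiv0,\qquad0\le c_0\in L^2(\Omega),\qquad\bu_0\in L^2_\sigma(\Omega),
\end{equation}
and denote the carrying capacity and the largest possible mass by
\[
a:=\Big(\frac{r_+}\mu\Big)^{\frac1{\gamma-1}},\qquad m:=\max\Big\{\io n_0,\ a|\Omega|\Big\}.
\]
With the constant $\delta_\star=\delta_\star(\Omega)>0$ from Lemma~\ref{lem:split}, we work in any of the following settings:
\begin{itemize}
\item[(A)] $d\ge3$ is arbitrary and there is no fluid: $\phi\equiv0$, $\bu_0\equiv0$ and $\bu\equiv0$;
\item[(B)] $d=3$ and $\kappa=0$;
\item[(C)] $d=3$, $\kappa=1$, and either $\gamma\ge\frac43$ or $m\|\nabla\phi\|_{L^\infty(\Omega)}\le\delta_\star$.
\end{itemize}
The first theorem provides the solutions to be studied. Its new part is (C) with $\gamma<\frac43$, where the usual energy estimate for the fluid is unavailable.

\begin{theorem}\label{th1}
Assume \eqref{f}, \eqref{initial} and one of (A), (B), (C). Then \eqref{q1} has a global generalized solution in the sense of Definition~\ref{def2}. It is obtained as the limit of a sequence of solutions to \eqref{qapp}.
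\end{theorem}

Our main result is that these solutions regularize for every $\gamma>1$.

\begin{theorem}\label{th2}
Let $\gamma>1$ and $\mu_1>0$. There is $\theta>0$, depending only on $\Omega$, $\gamma$, $\mu_1$ and $\|\nabla\phi\|_{L^\infty(\Omega)}$, such that the following holds whenever
\[
\mu\ge\mu_1\qquad\text{and}\qquad r\le\theta\mu .
\]
For each solution from Theorem~\ref{th1} there are $T>0$, $\lambda\in(0,1)$ and $C>0$ such that $(n,c,\bu)$ solves \eqref{q1} classically in $\Ombar\times[T,\infty)$, and
\begin{equation}\label{smooth}
\|(n,c,\bu)\|_{C^{2+\lambda,1+\frac\lambda2}(\Ombar\times[t,t+1])}\le C\qquad\text{for all }t\ge T.
\end{equation}
If moreover either $r\le0$, or $f(s)=rs-\mu s^\gamma$ and $n_0>0$ a.e., then
\begin{equation}\label{conv}
(n,c,\bu)(\cdot,t)\to(a,a,0)\quad\text{in }C^2(\Ombar)\quad\text{as }t\to\infty.
\end{equation}
\end{theorem}

The hypothesis covers both small $r$ for any fixed $\mu>0$ and large $\mu$ for any fixed $r$. Without fluid, the same method characterizes eventual smoothness for all parameters.

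\begin{theorem}\label{th3}
In setting (A), let $r\in\R$, $\mu>0$ and $\gamma>1$ be arbitrary. A solution from Theorem~\ref{th1} is eventually classical and satisfies \eqref{smooth} if and only if, for some $K_0>0$,
\begin{equation}\label{crit}
\big|\{(x,s)\in\Omega\times(t,t+1):\ n(x,s)>K_0\}\big|\to0\qquad\text{as }t\to\infty.
\end{equation}
In particular, \eqref{smooth} and \eqref{conv} hold in every dimension $d\ge3$ if $f(s)=rs-\mu s^2$ with $r>0$ and $\mu>\frac{\sqrt r}4$, and if $\ln n_0\in L^1(\Omega)$.
\end{theorem}

Both theorems rest on Lemma~\ref{lem:DG}. We test the first equation with $\Phi'(n)$, where $\Phi$ is convex, vanishes below some level and is \emph{affine} above a slightly higher one. The taxis term then becomes $-\io\Psi(n)\Delta c$ with a \emph{bounded} function $\Psi$. Maximal regularity in $L^\gamma$ lets the degradation control this term, however close $\gamma$ is to $1$. Diffusion is used only between the two levels, where it makes the next superlevel set superlinearly small. Intuitively, an aggregate of small mass can hold together only if it is very dense, and then it dies faster than it is fed.

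\begin{remark}\rm
(i) Lemma~\ref{lem:DG} does not depend on our particular regularization. In setting (A), the proof of \eqref{smooth} applies equally to the weak solutions in \cite{L15,TZK}, which are obtained by adding a term $-\eps n^\vartheta$ to $f$.

(ii) We do not claim uniqueness. We also leave open whether solutions exist when $\kappa=1$, $\gamma<\frac43$ and $m\|\nabla\phi\|_{L^\infty(\Omega)}$ is large. The second alternative in (C) restricts neither $\bu_0$, nor $c_0$, nor how concentrated $n_0$ is.
\end{remark}

\section{The solution concept}
The equations for the signal and the fluid are understood in the standard weak sense.

\begin{definition}\label{def1}
Let $0\le n\in L^1_{loc}(\Ombar\times[0,\infty))$, $0\le c\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ and $\bu\in L^2_{loc}([0,\infty);L^2_\sigma(\Omega))\cap L^1_{loc}([0,\infty);W^{1,1}_0(\Omega))$, with $c\bu\in L^1_{loc}(\Ombar\times[0,\infty))$. The second and third equations of \eqref{q1} hold weakly if
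\begin{align*}
-\iq c\varphi_t-\io c_0\varphi(\cdot,0)&=\iq(c\bu-\nabla c)\cdot\nabla\varphi+\iq(n-c)\varphi,\\
-\iq\bu\cdot\psi_t-\io\bu_0\cdot\psi(\cdot,0)&=\iq(\kappa\bu\otimes\bu-\nabla\bu):\nabla\psi+\iq n\nabla\phi\cdot\psi
\end{align*}
for all $\varphi\in C_0^\infty(\Ombar\times[0,\infty))$ and all solenoidal $\psi\in C_0^\infty(\Omega\times[0,\infty);\R^d)$.
\end{definition}

For the first equation we follow the idea of \cite{W23,WWX}: an inequality for a bounded function of $n$ and $c$ is combined with a bound on the mass. We set
\begin{equation}\label{HQ}
H:=\frac{\e^{-c}}{\sqrt{n+1}},\qquad b:=2+\frac n{n+1},\qquad Q:=8\Big|\nabla H+\frac b4H\nabla c\Big|^2+\frac{b(4-b)}2|H\nabla c|^2.
\end{equation}

\begin{definition}\label{def2}
A triple as in Definition~\ref{def1} is a global generalized solution of \eqref{q1} if the second and third equations hold weakly, if $f(n)$, $|\nabla H|^2$ and $|H\nabla c|^2$ belong to $L^1_{loc}(\Ombar\times[0,\infty))$, if
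\begin{equation}\label{mass}
\io n(\cdot,t)\le\io n_0+\int_0^t\!\!\io f(n)\qquad\text{for a.e. }t>0,
\end{equation}
and if for all nonnegative $\varphi\in C_0^\infty(\Ombar\times[0,\infty))$,
\begin{align}\label{renorm}
-\iq H^2\varphi_t-\io\frac{\e^{-2c_0}}{n_0+1}\varphi(\cdot,0)+\iq Q\varphi
&\le\iq\Big(H^2\bu-2H\nabla H-\frac{nH^2}{n+1}\nabla c\Big)\cdot\nabla\varphi\nonumber\\
&\quad+\iq\Big(2c-2n-\frac{f(n)}{n+1}\Big)H^2\varphi.
\end{align}
\end{definition}

For smooth functions, the computation in Lemma~\ref{lem:F} shows that \eqref{renorm} makes $n$ a supersolution of its Neumann problem. Then \eqref{mass} forces it to be a solution.

\section{Solutions of an approximate system}
Let $\PP$ be the Helmholtz projection, $\A$ the Stokes operator and $Y_\eps:=(1+\eps\A)^{-1}$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|_{p,\infty}$ for a fixed norm on the weak space $L^{p,\infty}(\Omega)$. Constants never depend on $\eps$. For $\eps\in(0,1)$ we consider
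\begin{equation}\label{qapp}
\left\{\begin{array}{l}
n_{\eps t}+\uep\cdot\nabla\nep=\Delta\nep-\nabla\cdot(\nep\nabla\cep)+f(\nep),\\[2pt]
c_{\eps t}+\uep\cdot\nabla\cep=\Delta\cep-\cep+\hep,\qquad\hep:=\frac{\nep}{1+\eps\nep},\\[2pt]
\bu_{\eps t}+\A\uep=\PP\big(\hep\nabla\phi-\kappa(Y_\eps\uep\cdot\nabla)\uep\big),
\end{array}\right.
\end{equation}
with the boundary conditions of \eqref{q1}. The initial data are $n_{0\eps}=\e^{\eps\Delta}n_0$, $c_{0\eps}=\e^{\eps\Delta}c_0$ and $\bu_{0\eps}=\e^{-\eps\A}\bu_0$, where $\e^{t\Delta}$ is the Neumann heat semigroup. In setting (A) we have $\uep\equiv0$.

\begin{lemma}\label{lem:ex}
Problem \eqref{qapp} has a global classical solution, continuous in $\Ombar\times[0,\infty)$ and of class $C^{2,1}$ in $\Ombar\times(0,\infty)$, with $\nep>0$ and $\cep\ge0$.
\end{lemma}
\begin{proof}
The standard fixed point argument of \cite{W12,W16} gives a local solution. It extends as long as $\|\nep\|_\infty$, $\|\cep\|_{W^{1,\infty}(\Omega)}$ and $\|\A^\beta\uep\|_2$, for some $\beta\in(\frac34,1)$, stay bounded. Fix $\eps$ and a bounded time interval.

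As $0\le\hep\le\frac1\eps$, testing by $\uep$ bounds $\|\uep\|_2$ and hence $\|Y_\eps\uep\|_\infty$. Testing by $\A\uep$ then bounds $\|\nabla\uep\|_2$. So the right-hand side of the third equation is bounded in $L^2(\Omega)$, which bounds $\|\A^\beta\uep\|_2$ and $\|\uep\|_\infty$. The second equation now has bounded drift and source, so $\cep$ and $\nabla\cep$ are bounded. The first then has bounded drift, and $f(s)\le r_+s$ yields a bound for $\nep$. The signs follow from the maximum principle.
\end{proof}

\begin{lemma}\label{lem:F}
Let $\lambda>0$ and let $k=k(t)\ge1$ be smooth. Put $F=\frac\lambda{\nep+\lambda}\e^{-k\cep}$, $\rho=\frac{\nep}{\nep+\lambda}$ and $X=\frac{\nabla\nep}{\nep+\lambda}$. Then
\begin{equation}\label{Feq}
F_t+\uep\cdot\nabla F=\nabla\cdot(\nabla F+\rho F\nabla\cep)-D+\Big((k-k')\cep-k\hep-\frac{f(\nep)}{\nep+\lambda}\Big)F,
\end{equation}
where
\[
D=\big(2|X|^2+2(k-\rho)X\cdot\nabla\cep+k(k-\rho)|\nabla\cep|^2\big)F\ge0.
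\]
If $\lambda=1$ and $k\equiv2$, then $F=H_\eps^2$ and $D=Q_\eps$, where $H_\eps,b_\eps,Q_\eps$ are defined by \eqref{HQ} with $(\nep,\cep)$.
\end{lemma}
\begin{proof}
For a smooth function $F=F(\nep,\cep,t)$, the chain rule and \eqref{qapp} give
\[
\frac{\partial}{\partial t}\big[F(\nep,\cep,t)\big]+\uep\cdot\nabla F=\nabla\cdot(\nabla F-\nep F_n\nabla\cep)-D+F_nf(\nep)+F_c(\hep-\cep)+\partial_3F,
\]
with $D=F_{nn}|\nabla\nep|^2+(2F_{nc}-\nep F_{nn})\nabla\nep\cdot\nabla\cep+(F_{cc}-\nep F_{nc})|\nabla\cep|^2$. For our $F$ this is \eqref{Feq}, and $D\ge0$ because $0\le k-\rho\le2k$. For $\lambda=1$ and $k=2$, insert $H_\eps X=-2\nabla H_\eps-2H_\eps\nabla\cep$ to get
\[
D=8|\nabla H_\eps|^2+4b_\eps H_\eps\nabla H_\eps\cdot\nabla\cep+2b_\eps|H_\eps\nabla\cep|^2=Q_\eps.\qedhere
\]
\end{proof}

\section{Uniform estimates}
\begin{lemma}\label{lem:mass}
For all $t\ge0$ and $\eps\in(0,1)$ we have $\io\nep\le m$, $\io\cep\le\max\{\io c_0,m\}$ and
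\begin{equation}\label{ngamma}
\int_t^{t+1}\!\!\io\nep^\gamma\le\Big(\frac1\mu+a^{\gamma-1}\Big)\sup_{s\ge t}\io\nep(\cdot,s).
\end{equation}
Moreover, $f(\nep)$ is bounded in $L^1(\Omega\times(0,T))$ for each $T>0$, and
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\sup_{\eps\in(0,1)}\max\Big\{\io\nep(\cdot,t),\io\cep(\cdot,t)\Big\}\le a|\Omega|.
\end{equation}
\end{lemma}
\begin{proof}
We have $\frac d{dt}\io\nep=\io f(\nep)\le\mu a^{\gamma-1}\io\nep-\mu\io\nep^\gamma$, which yields \eqref{ngamma}. By Jensen's inequality, the mean $y$ of $\nep$ satisfies $y'\le\mu(a^{\gamma-1}y-y^\gamma)$, with $y(0)$ independent of $\eps$. Also $\frac d{dt}\io\cep+\io\cep\le\io\nep$. ODE comparison gives the bounds on the masses and \eqref{limsup}. The bound on $f(\nep)$ follows from $|f(s)|\le2r_+s-f(s)$.
\end{proof}

H\"older's and Sobolev's inequalities in Lorentz spaces \cite{ON} give
\begin{equation}\label{lor}
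\big\||\bv|\,\psi\big\|_q\le C\|\bv\|_{d,\infty}\|\psi\|_{W^{1,q}(\Omega)}\qquad\text{for }1<q<d.
\end{equation}

\subsection{Estimates for $\{\uep\}_{\eps\in(0,1)}$}
In this subsection $d=3$. We use the following properties of the Stokes operator \cite{G85,G86,GS}. For $1<q\le p<\infty$, $j\in\{0,1\}$ and $t>0$,
\begin{equation}\label{LpLq}
\|\nabla^j\e^{-t\A}\PP\varphi\|_p\le Ct^{-\frac j2-\frac32(\frac1q-\frac1p)}\|\varphi\|_q,
\end{equation}
and $p=\infty$ is allowed if $j=0$. The operators $Y_\eps\PP$ are uniformly bounded on $L^q$. By interpolation, $Y_\eps\PP$ and $\e^{-t\A}\PP$ are uniformly bounded on $L^{3,\infty}$. In $L^q_\sigma$, the domain of $\A^{1/2}$ is $W_0^{1,q}\cap L^q_\sigma$, and $\A$ has maximal $L^s(L^q)$-regularity for $1<s<\infty$.

For bounded $\bg$ and $\bv(t_0)\in D(\A)$, the equation
\begin{equation}\label{NSv}
\bv_t+\A\bv=\PP\big(\bg-\kappa(Y_\eps\bv\cdot\nabla)\bv\big),\qquad t>t_0,
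\end{equation}
has a unique global strong solution, by the estimates in Lemma~\ref{lem:ex}. A force in $L^\infty(L^1)$ is critical for \eqref{NSv}. We treat it by the method of Meyer \cite{Me} and Yamazaki \cite{Ya}.

\begin{lemma}\label{lem:small}
There is $C_0=C_0(\Omega)\ge1$ with the following property. If $N>0$, $8\kappa C_0^2N\le1$ and $\|\bv(t_0)\|_{3,\infty}+\sup_{t>t_0}\|\bg(t)\|_1\le N$, then the solution of \eqref{NSv} satisfies $\|\bv(t)\|_{3,\infty}\le2C_0N$ for all $t\ge t_0$.
\end{lemma}
\begin{proof}
Let $G=\kappa Y_\eps\bv\otimes\bv$. By duality, \eqref{LpLq} and $\|\psi\|_{L^{3,1}}\le C\|\psi\|_2^{1/3}\|\psi\|_4^{2/3}$ imply
\[
\|\e^{-\tau\A}\PP(\bg-\nabla\cdot G)\|_p\le C\tau^{-\frac32(1-\frac1p)}\big(\|\bg\|_1+\|G\|_{\frac32,\infty}\big)\qquad\text{for }p\in\{2,6\}.
\]
Fix $t>t_0$ and let $\Lambda$ be the supremum of the last bracket over $(t_0,t)$. For $\ell>0$, split the Duhamel integral $I=\int_{t_0}^t\e^{-(t-s)\A}\PP(\bg-\nabla\cdot G)(s)\,ds$ into the parts $I_1$, where $t-s<\ell$, and $I_2$, where $t-s\ge\ell$. Then $\|I_1\|_2\le C\Lambda\ell^{1/4}$ and $\|I_2\|_6\le C\Lambda\ell^{-1/4}$. Given $\xi>0$, the choice $\ell=(\Lambda/\xi)^2$ yields
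\[
|\{|I|>2\xi\}|\le\xi^{-2}\|I_1\|_2^2+\xi^{-6}\|I_2\|_6^6\le C(\Lambda/\xi)^3.
\]
Thus $\|I\|_{3,\infty}\le C\Lambda$. Hence the continuous function $y(t)=\sup_{t_0\le s\le t}\|\bv(s)\|_{3,\infty}$ satisfies $y\le C_0(N+\kappa y^2)$ with some $C_0\ge1$. Since $y(t_0)\le N$ and $8\kappa C_0^2N\le1$, it cannot reach $2C_0N$.
\end{proof}

Large initial velocities are handled by a splitting in the spirit of Calder\'on \cite{Ca}.

\begin{lemma}\label{lem:split}
There are $\delta_\star,C_\star>0$, depending only on $\Omega$, with the following property. Let $t_0\ge0$ and $N>0$ satisfy $\kappa N\le\delta_\star$ and $\|\nabla\phi\|_\infty\io\nep(\cdot,t)\le N$ for $t\ge t_0$. Let $\bv$ solve \eqref{NSv} with $\bg=\hep\nabla\phi$ and $\bv(t_0)=0$, and put $\bw=\uep-\bv$. Then for $t\ge t_0$,
\begin{equation}\label{vw}
\|\bv(t)\|_{3,\infty}\le C_\star N,\qquad\|\bw(t)\|_2^2+\int_{t_0}^t\|\nabla\bw\|_2^2\le\|\uep(t_0)\|_2^2.
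\end{equation}
Furthermore,
\begin{equation}\label{usmall}
\|\uep(t)\|_{3,\infty}\le C_\star N\qquad\text{for all }t\ge t_0+1+N^{-2}\|\uep(t_0)\|_2^2.
\end{equation}
\end{lemma}
\begin{proof}
For small $\delta_\star$, Lemma~\ref{lem:small} gives $\|\bv\|_{3,\infty}\le2C_0N$. We test
\[
\bw_t+\A\bw=-\kappa\PP\big((Y_\eps\uep\cdot\nabla)\bw+(Y_\eps\bw\cdot\nabla)\bv\big)
\]
by $\bw$. By \eqref{lor} and $\|\nabla Y_\eps\bw\|_2\le\|\nabla\bw\|_2$,
\[
\frac12\frac d{dt}\|\bw\|_2^2+\|\nabla\bw\|_2^2=\kappa\io\big((Y_\eps\bw\cdot\nabla)\bw\big)\cdot\bv\le C\kappa N\|\nabla\bw\|_2^2.
\]
This proves \eqref{vw} if $\delta_\star$ is small. Consequently $\|\nabla\bw(t_*)\|_2\le N$ at some time $t_*$ between $t_0$ and $t_0+1+N^{-2}\|\uep(t_0)\|_2^2$, so that $\|\uep(t_*)\|_{3,\infty}\le CN$. After decreasing $\delta_\star$ once more, we may apply Lemma~\ref{lem:small} to $\uep$ itself from time $t_*$ on. This gives \eqref{usmall}.
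\end{proof}

\begin{lemma}\label{lem:u}
In settings (B) and (C), for each $T>0$ the family $\{\uep\}$ is bounded in $L^\infty((0,T);L^2(\Omega))\cap L^2((0,T);W_0^{1,4/3}(\Omega))$ and relatively compact in $L^2(\Omega\times(0,T))$.
\end{lemma}
\begin{proof}
If $\gamma\ge\frac43$, the bounds follow from Lemma~\ref{lem:mass} and
\[
\frac d{dt}\|\uep\|_2^2+\|\nabla\uep\|_2^2\le C\|\nep\|_{6/5}^2\le Cm^{\frac23}\io\nep^{\frac43}.
\]
Otherwise Lemma~\ref{lem:split} applies with $t_0=0$, taking $N=\delta_\star$ in (C) and $N=1+m\|\nabla\phi\|_\infty$ in (B). By \eqref{vw} it only remains to estimate $\nabla\bv$. The function $\A^{-1/2}\bv$ solves the Stokes problem with zero initial value and force $\A^{-1/2}\PP(\bg-\kappa\nabla\cdot(Y_\eps\bv\otimes\bv))$. This force is bounded in $L^\infty((0,T);L^{4/3}(\Omega))$ by duality, because $\A^{-1/2}$ maps $L^4_\sigma$ into $W_0^{1,4}\hookrightarrow L^\infty$ and $L^{3/2,\infty}\hookrightarrow L^{4/3}$. Maximal regularity bounds $\A^{1/2}\bv$ in $L^2((0,T);L^{4/3}(\Omega))$.

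In both cases $\bu_{\eps t}$ is bounded in $L^\infty((0,T);D(\A^2)^*)$. Since $W^{1,4/3}(\Omega)$ embeds compactly into $L^2(\Omega)$, the Aubin-Lions lemma \cite{Si} gives compactness.
\end{proof}

\subsection{Estimates for $\{\cep\}_{\eps\in(0,1)}$}
Let again $d\ge3$. For a solenoidal $C^1$ field $\bu$ vanishing on $\partial\Omega$, consider
\begin{equation}\label{lin}
z_t+\bu\cdot\nabla z=\Delta z-z+g,\qquad\partial_\nu z=0\ \text{ on }\partial\Omega,
\end{equation}
and let $U(t,s)$ be its evolution operator, which preserves positivity.

\begin{lemma}\label{lem:lin}
(i) With $C=C(\Omega)$ independent of $\bu$, for $1\le q\le\infty$ and $t>s$,
\[
\|U(t,s)\varphi\|_q\le\e^{-(t-s)}\|\varphi\|_q,\qquad\|U(t,s)\varphi\|_q\le C(t-s)^{-\frac d2(1-\frac1q)}\|\varphi\|_1.
\]
(ii) For $1<q<d$ there are $\eta_q,C>0$, depending only on $\Omega$ and $q$, with the following property. If $J$ is an interval of length at most $1$, $\|\bu(t)\|_{d,\infty}\le\eta_q$ on $J$, and $g$ is bounded, then the solution of \eqref{lin} with zero initial value satisfies $\|\Delta z\|_{L^q(\Omega\times J)}\le C\|g\|_{L^q(\Omega\times J)}$.
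\end{lemma}
\begin{proof}
(i) The drift disappears from all $L^q$ testing procedures, which gives the first inequality. The second is Nash's estimate \cite{Na}. For $g=0$ we have $\frac d{dt}\|z\|_2^2=-2\|z\|_{W^{1,2}}^2\le-C^{-1}\|z\|_2^{2+4/d}\|\varphi\|_1^{-4/d}$, which settles $q=2$. The adjoint problem has the same form, so $q=\infty$ follows by duality, and the other cases by interpolation.

(ii) As $\bu$ and $g$ are bounded, $z\in W^{2,1}_q(\Omega\times J)$. Maximal regularity for the Neumann heat equation \cite{DHP} and \eqref{lor} give
\[
\|z\|_{L^q(J;W^{2,q})}\le C\|g\|_{L^q(\Omega\times J)}+C\eta_q\|z\|_{L^q(J;W^{2,q})}.
\]
The last term can be absorbed if $\eta_q$ is small.
\end{proof}

\begin{lemma}\label{lem:c}
Let $q=\frac{d-1}{d-2}$. There is $s>1$ such that for each $T>0$ the family $\{\cep\}$ is bounded in $L^\infty((0,T);L^q(\Omega))\cap L^s((0,T);W^{1,s}(\Omega))$ and relatively compact in $L^1(\Omega\times(0,T))$.
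\end{lemma}
\begin{proof}
Since $q\le2$ and $\frac d2(1-\frac1q)<1$, the first bound follows from Lemma~\ref{lem:lin}(i) and $\|\hep\|_1\le m$. Choose $\sigma\in(0,1)$ and $s\in(1,2)$ with $\frac{(1+\sigma)s}{2-s}\le q$. Testing by $(1+\cep)^{-\sigma}$ bounds $(1+\cep)^{-1-\sigma}|\nabla\cep|^2$ in $L^1(\Omega\times(0,T))$. Young's inequality gives
\[
|\nabla\cep|^s\le(1+\cep)^{-1-\sigma}|\nabla\cep|^2+(1+\cep)^q,
\]
which proves the second bound. The product $\cep\uep$ is bounded in $L^1(\Omega\times(0,T))$, because $q=2$ if $d=3$ and $\uep\equiv0$ otherwise. Thus $c_{\eps t}$ is bounded in $L^1((0,T);W^{d,2}(\Omega)^*)$, and compactness follows from \cite{Si}.
\end{proof}

\subsection{Estimates for $\{\nep\}_{\eps\in(0,1)}$}
\begin{lemma}\label{lem:n}
For each $T>0$, the families $\{\nabla H_\eps\}$ and $\{H_\eps\nabla\cep\}$ are bounded, and $\{H_\eps^2\}$ is relatively compact, in $L^2(\Omega\times(0,T))$.
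\end{lemma}
\begin{proof}
We integrate \eqref{Feq} with $\lambda=1$ and $k=2$. As $0<H_\eps\le1$, Lemma~\ref{lem:mass} gives
\[
\int_0^T\!\!\io Q_\eps\le|\Omega|+\int_0^T\!\!\io\big(2\cep+|f(\nep)|\big)\le C.
\]
Since $2\le b_\eps\le3$, this implies both bounds. Now \eqref{Feq} shows that $(H_\eps^2)_t$ is bounded in $L^1((0,T);W^{d,2}(\Omega)^*)$, and \cite{Si} applies.
\end{proof}

\section{Global existence of generalized solutions. Proof of Theorem~\ref{th1}}
In this section, convergence in a Lebesgue space refers to $\Omega\times(0,T)$ for every $T>0$.

\begin{lemma}\label{lem:lim}
There are $\eps_j\searrow0$ and functions $n,c,\bu$ as in Definition~\ref{def1} such that, as $\eps=\eps_j\to0$,
\begin{gather*}
\nep\to n,\quad\hep\to n,\quad\cep\to c\quad\text{in }L^1\text{ and a.e.},\qquad\uep\to\bu,\quad Y_\eps\uep\to\bu\quad\text{in }L^2,\\
\nabla\cep\rightharpoonup\nabla c,\quad\nabla\uep\rightharpoonup\nabla\bu,\quad\cep\uep\rightharpoonup c\bu\quad\text{in }L^1,\qquad\nabla H_\eps\rightharpoonup\nabla H,\quad H_\eps\nabla\cep\rightharpoonup H\nabla c\quad\text{in }L^2.
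\end{gather*}
\end{lemma}
\begin{proof}
The statements on $\cep$ and $\uep$ follow from Lemmata~\ref{lem:u} and \ref{lem:c}, using that $Y_\eps$ is a contraction on $L^2_\sigma$ which converges strongly to the identity. By Lemma~\ref{lem:n} we may assume that $H_\eps^2$ converges a.e. Then $(\nep+1)^{-1}=\e^{2\cep}H_\eps^2$ converges a.e., so $\nep\to n$ a.e., and $n$ is finite a.e. by Fatou's lemma. In view of \eqref{ngamma}, Vitali's theorem gives the $L^1$ convergence of $\nep$ and $\hep$. Finally, $H_\eps\to H$ boundedly a.e. and $\nabla\cep\rightharpoonup\nabla c$ in $L^s$, which identifies the last two weak limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Lemma~\ref{lem:lim} allows us to pass to the limit in the identities of Definition~\ref{def1}. The function $r_+\nep-f(\nep)$ is nonnegative, and
\[
\io\nep(\cdot,t)+\int_0^t\!\!\io\big(r_+\nep-f(\nep)\big)=\io n_0+r_+\int_0^t\!\!\io\nep.
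\]
So Fatou's lemma yields the local integrability of $f(n)$ and \eqref{mass}.

Next we test \eqref{Feq}, with $\lambda=1$ and $k=2$, by $\varphi\ge0$. Since $b_\eps\to b$ boundedly a.e., both expressions that are squared in $Q_\eps$ converge weakly in $L^2$. Hence $\iq Q\varphi\le\liminf\iq Q_\eps\varphi$. The family $f(\nep)H_\eps^2/(\nep+1)$ is uniformly integrable: for each $L>0$ it is bounded on $\{\nep\le L\}$, and its $L^1$ norm on $\{\nep>L\}$ is at most $CL^{-2}$. Therefore it converges in $L^1$. All other terms converge by Lemma~\ref{lem:lim}, and \eqref{renorm} follows.
\end{proof}

\section{Eventual smoothness}
The following lemma is the core of the paper. Its hypotheses contain no critical norm of $n$ or $c$. The iteration goes back to De Giorgi \cite{DG}, and the level-dependent splitting of $c$ is comparable to the treatment of the pressure in \cite{Va}.

\begin{lemma}\label{lem:DG}
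Let $d\ge3$ and $\gamma>1$. There is $\eta=\eta(\Omega,\gamma)>0$ such that for all $\mu_0,K,M>0$ one can find $\delta>0$ with the following property. Let $\bu\in C^1(\Ombar\times[0,1];\R^d)$ be solenoidal and vanish on $\partial\Omega$. Let $n,c\in C^{2,1}(\Ombar\times[0,1])$ be nonnegative and solve
\[
n_t+\bu\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)+g,\qquad c_t+\bu\cdot\nabla c=\Delta c-c+h,\qquad\partial_\nu n=\partial_\nu c=0\ \text{ on }\partial\Omega,
\]
where $0\le h\le n$, and $g\le-\mu_0n^\gamma$ wherever $n\ge K$. If
\[
\sup_{t\in[0,1]}\|\bu(t)\|_{d,\infty}\le\eta,\qquad\sup_{t\in[0,1]}\io c(\cdot,t)\le M,\qquad\int_0^1\!\!\io n^\gamma\le M
\]
and
\[
\big|\{(x,t)\in\Omega\times(0,1):\ n(x,t)>K\}\big|\le\delta,
\]
then $n\le2K$ in $\Ombar\times[\frac12,1]$.
\end{lemma}
\begin{proof}
If $\gamma>2$, we may replace $\gamma$ by $2$, $\mu_0$ by $\mu_0K^{\gamma-2}$ and $M$ by $M+|\Omega|$. So we assume $\gamma\le2<d$. As $d\ge3$, we can fix
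\[
p\in\Big(\frac{d+2}2,\,d\Big),
\]
and we let $\eta=\min\{\eta_\gamma,\eta_p\}$ with the numbers from Lemma~\ref{lem:lin}(ii). Constants below depend only on $\Omega,\gamma,\mu_0,K$ and $M$. For $k\ge0$ put
\[
K_k=(2-2^{-k})K,\qquad\sigma_k=K_{k+1}-K_k=2^{-k-1}K,\qquad t_k=\tfrac12(1-2^{-k}),\qquad\tau_k=\tfrac12(t_{k+1}-t_k)=2^{-k-3},
\]
and
\[
E_k=\{(x,t)\in\Omega\times(t_k,1):\ n(x,t)>K_k\},\qquad V_k=|E_k|,\qquad X_k=\iint_{E_k}n^\gamma.
\]
Fix $k$. Let $\zeta=\zeta(t)$ be smooth, with $\zeta=0$ for $t\le t_k+\tau_k$, $\zeta=1$ for $t\ge t_{k+1}$, and $0\le\zeta'\le2/\tau_k$.

\emph{Step 1: An entropy with linear growth.} Define $\Phi\in C^{1,1}([0,\infty))$ by
\[
\Phi(0)=\Phi'(0)=0,\qquad\Phi''=\sigma_k^{-1}\mathbf 1_{(K_k,K_{k+1})},
\]
and let $\Psi(s)=\int_0^s\xi\Phi''(\xi)\,d\xi$. The functions $\Phi$, $\Phi'$ and $\Psi$ vanish on $[0,K_k]$, and $\Phi'=1$ on $[K_{k+1},\infty)$. Moreover,
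\begin{equation}\label{Phi}
0\le\Phi(s)\le s,\qquad0\le\Phi'\le1,\qquad(\Phi')^2\le\frac2{\sigma_k}\Phi,\qquad0\le\Psi\le2K.
\end{equation}
We test the first equation by $v:=\Phi'(n)$. The transport term vanishes, and $\Phi''(n)|\nabla n|^2=\sigma_k|\nabla v|^2$. The taxis term equals $\io\Phi''(n)n\nabla n\cdot\nabla c=\io\nabla\Psi(n)\cdot\nabla c=-\io\Psi(n)\Delta c$. As $g\le0$ wherever $v\ne0$, we find
\[
\frac d{dt}\io\Phi(n)+\sigma_k\io|\nabla v|^2+\mu_0\int_{\{n>K_{k+1}\}}n^\gamma\le2K\int_{\{n>K_k\}}|\Delta c|.
\]
Multiplying by $\zeta$ and integrating in time, we obtain
\begin{equation}\label{energy}
\sup_{t\in(t_{k+1},1)}\io\Phi(n)+\sigma_k\int_{t_{k+1}}^1\io|\nabla v|^2+\mu_0X_{k+1}\le2R_k,
\end{equation}
where
\[
R_k:=\frac2{\tau_k}\iint_{E_k}n+2K\iint_{E_k}\zeta|\Delta c|.
\]

\emph{Step 2: Splitting the signal.} On $(t_k,1)$ write $c=c^\sharp+c^\flat$. Here $c^\sharp$ solves \eqref{lin} with source $(h-K_k)_+$ and $c^\sharp(t_k)=0$, while $c^\flat$ solves \eqref{lin} with source $\min\{h,K_k\}$ and $c^\flat(t_k)=c(t_k)$. Since $(h-K_k)_+\le n\mathbf 1_{E_k}$, Lemma~\ref{lem:lin}(ii) gives
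\begin{equation}\label{sharp}
\|\Delta c^\sharp\|_{L^\gamma(\Omega\times(t_k,1))}\le CX_k^{1/\gamma}.
\end{equation}
By Lemma~\ref{lem:lin}(i), $0\le c^\flat\le CM\tau_k^{-d/2}+2K$ for $t\ge t_k+\tau_k$. The function $\zeta c^\flat$ solves \eqref{lin} with zero initial value and source $\zeta\min\{h,K_k\}+\zeta'c^\flat$, and this source is bounded by $C\tau_k^{-1-d/2}$. So Lemma~\ref{lem:lin}(ii) also gives
\begin{equation}\label{flat}
\|\zeta\Delta c^\flat\|_{L^p(\Omega\times(t_k,1))}\le C2^{k(1+\frac d2)}.
\end{equation}
By H\"older's inequality on $E_k$, \eqref{sharp} and \eqref{flat},
\begin{equation}\label{Rk}
R_k\le C2^{k(1+\frac d2)}\Big(X_k^{\frac1\gamma}V_k^{1-\frac1\gamma}+V_k^{1-\frac1p}\Big).
\end{equation}

\emph{Step 3: The volume of the next level set.} We have $v=1$ on $E_{k+1}$. The Gagliardo-Nirenberg inequality, \eqref{Phi} and \eqref{energy} therefore give
\[
V_{k+1}^{\frac d{d+2}}\le\Big(\int_{t_{k+1}}^1\io v^{\frac{2(d+2)}d}\Big)^{\frac d{d+2}}\le C\Big(\sup_{t\in(t_{k+1},1)}\io v^2+\int_{t_{k+1}}^1\io|\nabla v|^2\Big)\le C2^kR_k.
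\]
Put $Z_k=X_k+V_k^{d/(d+2)}$ and $B=2^{2+d/2}$. Combining the last estimate with \eqref{energy} and \eqref{Rk}, we arrive at
\begin{equation}\label{rec}
Z_{k+1}\le CB^k\Big(X_k^{\frac1\gamma}V_k^{1-\frac1\gamma}+V_k^{1-\frac1p}\Big)\qquad\text{for all }k\ge0.
\end{equation}

\emph{Step 4: Iteration.} Because $\gamma>1$ and $p>\frac{d+2}2$,
\[
\beta:=\min\Big\{\frac2d\Big(1-\frac1\gamma\Big),\ \Big(1+\frac2d\Big)\Big(1-\frac1p\Big)-1\Big\}>0.
\]
As $X_k\le Z_k$ and $V_k\le Z_k^{1+2/d}$, \eqref{rec} provides $C_1>0$ such that
\[
Z_{k+1}\le C_1B^kZ_k^{1+\beta}\qquad\text{whenever }Z_k\le1.
\]
Let $z_*=\min\{1,(C_1B^{1+1/\beta})^{-1/\beta}\}$. For $k=0$, \eqref{rec} gives $Z_1\le C(M^{1/\gamma}\delta^{1-1/\gamma}+\delta^{1-1/p})$, and we choose $\delta$ so small that this is at most $z_*$. By induction, $Z_k\le z_*B^{-(k-1)/\beta}$ for all $k\ge1$, so $V_k\to0$. The set $\{n>2K\}\cap(\Omega\times(\frac12,1))$ is contained in every $E_k$. It is therefore a null set, and the claim follows from the continuity of $n$.
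\end{proof}

From now on, $(n,c,\bu)$ and $(\eps_j)$ are those of Lemma~\ref{lem:lim}. Passing from boundedness to smoothness is routine.

\begin{lemma}\label{lem:reg}
There is $\eta'=\eta'(\Omega)>0$ such that for each $L>0$ there are $C>0$ and $\lambda\in(0,1)$ with the following property. Let $t_0\ge1$, and suppose that for $\eps=\eps_j$ and all large $j$,
\[
\nep\le L,\qquad\io\cep\le L,\qquad\|\uep\|_{d,\infty}\le\eta'\qquad\text{on }[t_0,t_0+2].
\]
Then $(n,c,\bu)$ solves \eqref{q1} classically in $\Ombar\times[t_0+1,t_0+2]$, and its $C^{2+\lambda,1+\lambda/2}$ norm there is at most $C$.
\end{lemma}
\begin{proof}
Each step below gives a bound, independent of $\eps$ and $t_0$, on a slightly shorter interval ending at $t_0+2$. Maximal regularity is applied after a cut-off in time.

Suppose that a fluid is present. By \eqref{lor}, $\|(Y_\eps\uep\cdot\nabla)\uep\|_2\le C\eta'\|\A\uep\|_2$. For small $\eta'$, testing by $\uep$ and by $\A\uep$ therefore gives
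\[
\frac d{dt}\|\uep\|_2^2+\|\nabla\uep\|_2^2\le C,\qquad\frac d{dt}\|\nabla\uep\|_2^2\le C.
\]
As $\|\uep\|_2\le C\eta'$, this bounds $\uep$ in $L^\infty(W^{1,2})$, and hence $Y_\eps\uep\otimes\uep$ in $L^\infty(L^3)$. Duhamel's formula and the dual of \eqref{LpLq} then bound $\uep$ in $L^\infty(L^p)$ for all $p<\infty$. Maximal regularity, applied first to $\A^{-1/2}\uep$ and then to $\uep$, bounds $\nabla\uep$ in $L^p$ and then $\uep$ in $W^{2,1}_p$, for all $p<\infty$. In particular $\uep$ is bounded.

By Lemma~\ref{lem:lin}(i), $\cep$ is bounded. Linear $L^p$ theory \cite{DHP,LSU} then bounds it in $W^{2,1}_p$, so $\nabla\cep$ is bounded. Applying the same theory to
\[
n_{\eps t}-\Delta\nep+(\uep+\nabla\cep)\cdot\nabla\nep=f(\nep)-\nep\Delta\cep
\]
bounds $\nep$ in $W^{2,1}_p$ for all $p<\infty$. The limit is thus a strong solution of \eqref{q1}, and its components and their gradients are H\"older continuous. The Schauder estimates of \cite{So} for $\bu$, and of \cite{LSU} for $c$ and then $n$, complete the proof.
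\end{proof}

Since \eqref{mass} is only an inequality, we must also exclude that the whole population is lost at early times.

\begin{lemma}\label{lem:pos}
If $f(s)=rs-\mu s^\gamma$ and $n_0>0$ a.e., then $n>0$ a.e. in $\Omega\times(0,\infty)$.
\end{lemma}
\begin{proof}
Integrating \eqref{Feq} with $k(t)=\e^t$, we obtain
\[
\io\frac{\lambda\,\e^{-\e^t\cep(\cdot,t)}}{\nep(\cdot,t)+\lambda}\le\io\frac\lambda{n_{0\eps}+\lambda}+\int_0^t\!\!\io\frac{\lambda|f(\nep)|}{(\nep+\lambda)^2}.
\]
The function $\lambda|f(s)|(s+\lambda)^{-2}$ is at most $|r|+\mu s^{\gamma-1}$, and it tends to $0$ as $\lambda\to0$ for each $s\ge0$. By \eqref{ngamma} we may therefore let first $\eps=\eps_j\to0$ and then $\lambda\to0$. For a.e. $t>0$ this gives $\int_{\{n(\cdot,t)=0\}}\e^{-\e^tc(\cdot,t)}\le|\{n_0=0\}|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
\emph{Choice of $\theta$.} Let $C_P$ be a constant in the Poincar\'e inequality $\io(\varphi-\overline\varphi)^2\le C_P\io|\nabla\varphi|^2$, where the bar denotes the spatial mean. Set
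\[
K=C_P^{-1/2},\qquad\mu_0=(1-2^{1-\gamma})\mu_1,\qquad M=\Big(1+\frac1{\mu_1}\Big)|\Omega|,
\]
and take $\eta,\delta$ from Lemma~\ref{lem:DG}. Choose $\alpha\in(0,\min\{1,K\})$ with $\alpha|\Omega|\le\delta K$. If a fluid is present, we also require that $N:=\alpha|\Omega|(1+\|\nabla\phi\|_\infty)$ satisfies $N\le\delta_\star$ and $C_\star N\le\min\{\eta,\eta'\}$. Let $\theta=(\alpha/2)^{\gamma-1}$.

\emph{Smoothness.} Our assumptions give $a\le\frac\alpha2\le\frac K2$, so $f(s)\le-\mu_0s^\gamma$ for $s\ge K$. By \eqref{limsup} there is $t_0\ge1$ such that $\io\nep\le\alpha|\Omega|$ and $\io\cep\le\alpha|\Omega|\le M$ for all $t\ge t_0$ and all $\eps$. By \eqref{ngamma} and Chebyshev's inequality, for $t\ge t_0$,
\[
\int_t^{t+1}\!\!\io\nep^\gamma\le M,\qquad\big|\{\nep>K\}\cap(\Omega\times(t,t+1))\big|\le\frac{\alpha|\Omega|}K\le\delta.
\]
By Lemma~\ref{lem:u}, $\|\uep(t_0)\|_2$ is bounded independently of $\eps$. So \eqref{usmall} provides $t_1\ge t_0$ such that $\|\uep(t)\|_{d,\infty}\le\min\{\eta,\eta'\}$ for all $t\ge t_1$ and all $\eps$; in setting (A) this is trivial. Lemma~\ref{lem:DG}, applied on $[t,t+1]$ for every $t\ge t_1$, shows that
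\[
\nep\le2K\qquad\text{in }\Ombar\times[t_1+\tfrac12,\infty)\quad\text{for all }\eps\in(0,1).
\]
Lemma~\ref{lem:reg} now yields classical solvability and \eqref{smooth} with $T=t_1+2$.

\emph{Stabilization.} We first show that $n(\cdot,t)\to a$ uniformly. If $r\le0$, this follows from \eqref{limsup} and \eqref{smooth}. Let now $r>0$, $f(s)=\mu s(a^{\gamma-1}-s^{\gamma-1})$ and $n_0>0$ a.e. By Lemma~\ref{lem:pos} and the strong maximum principle, $n>0$ in $\Ombar\times(T,\infty)$. As in \cite{W19,W20}, we use the functional $\io(n-a-a\ln\frac na)$. The transport terms vanish, and
\begin{equation}\label{lyap}
\frac d{dt}\io\Big(n-a-a\ln\frac na\Big)=-a\io\frac{|\nabla n|^2}{n^2}+a\io\frac{\nabla n}n\cdot\nabla c-\mu\io(n-a)(n^{\gamma-1}-a^{\gamma-1}).
\end{equation}
Since $n\le2K$ and $C_PK^2=1$, we also have
\[
\frac d{dt}\io(c-\overline c)^2+2\io|\nabla c|^2\le\frac12\io(n-\overline n)^2\le2\io\frac{|\nabla n|^2}{n^2}.
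\]
Adding $\frac a4$ times this to \eqref{lyap} and using Young's inequality, we obtain
\[
\frac d{dt}\Big\{\io\Big(n-a-a\ln\frac na\Big)+\frac a4\io(c-\overline c)^2\Big\}\le-\mu\io(n-a)(n^{\gamma-1}-a^{\gamma-1}).
\]
The nonnegative function $(n-a)(n^{\gamma-1}-a^{\gamma-1})$ is thus integrable over $\Omega\times(T+1,\infty)$. By \eqref{smooth} it is uniformly continuous, so $n(\cdot,t)\to a$ uniformly.

In both cases $c-a$ solves \eqref{lin} with source $n-a$, so $c(\cdot,t)\to a$ uniformly by Lemma~\ref{lem:lin}(i). As $a\nabla\phi$ is a gradient, we have $\frac d{dt}\|\bu\|_2^2+\|\nabla\bu\|_2^2\le C\|n-a\|_2^2$, whence $\|\bu(t)\|_2\to0$. Interpolation with \eqref{smooth} gives \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Clearly \eqref{smooth} implies \eqref{crit}. Conversely, assume \eqref{crit}. Let $K=\max\{2a,K_0+1\}$ and $\mu_0=(1-2^{1-\gamma})\mu$. By Lemma~\ref{lem:mass} there is $M$ with $\io\cep(\cdot,t)\le M$ and $\int_t^{t+1}\io\nep^\gamma\le M$ for all $t$ and $\eps$. Take $\delta$ from Lemma~\ref{lem:DG}, and choose $t_1\ge1$ such that the measure in \eqref{crit} is at most $\frac\delta2$ for $t\ge t_1$. For each such $t$ and all sufficiently large $j$,
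\[
\big|\{n_{\eps_j}>K\}\cap(\Omega\times(t,t+1))\big|\le\frac\delta2+\int_t^{t+1}\!\!\io|n_{\eps_j}-n|\le\delta.
\]
By Lemma~\ref{lem:DG}, on each compact subinterval of $[t_1+\frac12,\infty)$ we have $n_{\eps_j}\le2K$ for all large $j$. Lemma~\ref{lem:reg} gives classical solvability and \eqref{smooth}.

Now let $f(s)=rs-\mu s^2$ with $r>0$, so that $a=\frac r\mu$. With $a_\eps=\frac a{1+\eps a}$ we have $|\hep-a_\eps|\le|\nep-a|$. Identity \eqref{lyap} also holds for $(\nep,\cep)$, and as in \cite{W19} Young's inequality gives
\[
\frac d{dt}\Big\{\io\Big(\nep-a-a\ln\frac{\nep}a\Big)+\frac a8\io(\cep-a_\eps)^2\Big\}\le-\Big(\mu-\frac a{16}\Big)\io(\nep-a)^2.
\]
The condition $\mu>\frac{\sqrt r}4$ means precisely that $\mu>\frac a{16}$. The bracket is bounded at $t=0$, because $\io\ln n_{0\eps}\ge\io\ln n_0$ by Jensen's inequality. Fatou's lemma yields $\iq(n-a)^2<\infty$, so \eqref{crit} holds with $K_0=a+1$. Hence \eqref{smooth} is valid, and \eqref{conv} follows as at the end of the previous proof.
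\end{proof}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{Ca} C.~P. Calder\'on, Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$, \emph{Trans. Amer. Math. Soc.} 318 (1990), 179--200.
\bibitem{Dai} Dai, Eventual smoothness and asymptotic behavior in a three-dimensional Keller-Segel system with subquadratic degradation, 2026; result quoted from \cite{TZK}.
\bibitem{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, \emph{Mem. Accad. Sci. Torino} 3 (1957), 25--43.
\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007), 193--224.
\bibitem{DL} M. Ding, J. Lankeit, Generalized solutions to a chemotaxis-Navier-Stokes system with arbitrary superlinear degradation, \emph{SIAM J. Math. Anal.} 54 (2022), 1022--1052; arXiv:2103.17199.
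\bibitem{Fu} M. Fuest, Approaching optimality in blow-up results for Keller-Segel systems with logistic-type dampening, \emph{NoDEA} 28 (2021), Paper 16.
\bibitem{G85} Y. Giga, Domains of fractional powers of the Stokes operator in $L_r$ spaces, \emph{Arch. Ration. Mech. Anal.} 89 (1985), 251--265.
\bibitem{G86} Y. Giga, Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier-Stokes system, \emph{J. Differential Equations} 62 (1986), 186--212.
\bibitem{GS} Y. Giga, H. Sohr, Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier-Stokes equations in exterior domains, \emph{J. Funct. Anal.} 102 (1991), 72--94.
\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov, N.~N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.
\bibitem{L15} J. Lankeit, Eventual smoothness and asymptotics in a three-dimensional chemotaxis system with logistic source, \emph{J. Differential Equations} 258 (2015), 1158--1191.
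\bibitem{Me} Y. Meyer, Wavelets, paraproducts, and Navier-Stokes equations, in: \emph{Current developments in mathematics 1996}, Int. Press, 105--212.
\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{ON} R. O'Neil, Convolution operators and $L(p,q)$ spaces, \emph{Duke Math. J.} 30 (1963), 129--142.
\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.
\bibitem{So} V.~A. Solonnikov, Schauder estimates for the evolutionary generalized Stokes problem, \emph{Amer. Math. Soc. Transl. Ser. 2} 220 (2007), 165--200.
\bibitem{TZK} H. Tang, J. Zheng, Y. Ke, Eventual smoothness and sharp asymptotics in a four-dimensional Keller-Segel system with quadratic logistic degradation, arXiv:2611.40676.
\bibitem{TX} Y. Tian, Z. Xiang, A three-dimensional Keller-Segel-Navier-Stokes system involving subquadratic logistic degradation: global generalized solutions and eventual smoothness, \emph{Calc. Var. Partial Differential Equations} (2025).
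\bibitem{Va} A. Vasseur, A new proof of partial regularity of solutions to Navier-Stokes equations, \emph{NoDEA} 14 (2007), 753--785.
\bibitem{VW} G. Viglialoro, T.~E. Woolley, Eventual smoothness and asymptotic behaviour of solutions to a chemotaxis system perturbed by a logistic growth, \emph{Discrete Contin. Dyn. Syst. Ser. B} 23 (2018), 3023--3045.
\bibitem{WWX} Y. Wang, M. Winkler, Z. Xiang, Global solvability in a three-dimensional Keller-Segel-Stokes system involving arbitrary superlinear logistic degradation, \emph{Adv. Nonlinear Anal.} 10 (2021), 707--731.
\bibitem{W12} M. Winkler, Global large-data solutions in a chemotaxis-(Navier-)Stokes system modeling cellular swimming in fluid drops, \emph{Comm. Partial Differential Equations} 37 (2012), 319--351.
\bibitem{W13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system, \emph{J. Math. Pures Appl.} 100 (2013), 748--767.
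\bibitem{W16} M. Winkler, Global weak solutions in a three-dimensional chemotaxis-Navier-Stokes system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1329--1352.
\bibitem{W18} M. Winkler, Finite-time blow-up in low-dimensional Keller-Segel systems with logistic-type superlinear degradation, \emph{Z. Angew. Math. Phys.} 69 (2018), Paper 40.
\bibitem{W19} M. Winkler, A three-dimensional Keller-Segel-Navier-Stokes system with logistic source: global weak solutions and asymptotic stabilization, \emph{J. Funct. Anal.} 276 (2019), 1339--1401.
\bibitem{W20} M. Winkler, Attractiveness of constant states in logistic-type Keller-Segel systems involving subquadratic growth restrictions, \emph{Adv. Nonlinear Stud.} 20 (2020), 795--817.
\bibitem{W22} M. Winkler, Reaction-driven relaxation in three-dimensional Keller-Segel-Navier-Stokes interaction, \emph{Comm. Math. Phys.} 389 (2022), 439--489.
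\bibitem{W23} M. Winkler, $L^1$ solutions to parabolic Keller-Segel systems involving arbitrary superlinear degradation, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 24 (2023), 141--172.
\bibitem{Ya} M. Yamazaki, The Navier-Stokes equations in the weak-$L^n$ space with time-dependent external force, \emph{Math. Ann.} 317 (2000), 635--675.
\end{thebibliography}
}
\end{document}
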